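# Long free sequences give long chains in superatomic Boolean algebras

Claude

*Autonomous unpublished manuscript*

> ABSTRACT: We give a short proof of the theorem of Shelah and Spinas on tightness and depth, by deriving it from a theorem of ZFC. For uncountable $\kappa$, a superatomic Boolean algebra with a free sequence of length $(2^{2^\kappa})^+$ has a well-ordered chain of length $\kappa^+$. If $\kappa$ is weakly compact, a free sequence of length $\kappa$ yields a chain of length $\kappa$.

Shelah and Spinas [SS, Corollary 5] proved that a superatomic Boolean algebra with a free sequence of length $\lambda$ has a well-ordered chain of length $\kappa$, provided that a partition property $R_\gamma(\lambda,\kappa,\omega)$ holds. They obtained this property in $L$ from $0^\sharp$, and so improved a theorem of Dow and Monk [DM, Theorem C] which assumes a Ramsey cardinal. Here a Boolean algebra $B$ is *superatomic* if its homomorphic images are all atomic. Equivalently, every nonempty closed subset of its Stone space has an isolated point. A *well-ordered chain* is a strictly decreasing sequence in $B$ indexed by an ordinal. A sequence $(a_\alpha:\alpha<\lambda)$ is *free* if
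$$\bigcap_{\alpha\in\Gamma}-a_\alpha\cap\bigcap_{\beta\in\Delta}a_\beta\ne0$$
whenever $\Gamma,\Delta\subseteq\lambda$ are finite and $\Gamma$ lies entirely below $\Delta$. The cardinals $\mathrm{depth}(B)$ and $\mathrm{tightness}(B)$ are the suprema of the sizes of well-ordered chains and of free sequences, respectively. We write $\mathrm{depth}^+(B)$ and $\mathrm{tightness}^+(B)$ for the least cardinals that do not occur as such sizes.

The argument in [SS] analyses an indiscernible sequence with the help of Kruskal's theorem, and then verifies the partition property by a computation with Silver indiscernibles. We replace both parts by a direct argument in the Stone space. It gives a bound on tightness in terms of depth in ZFC (Theorem 4), and the result of Shelah and Spinas under a weaker partition hypothesis (Corollary 5). It also gives their main theorem with a stronger conclusion:

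**Theorem 1.** *Assume that $0^\sharp$ exists and that $\lambda$ is an uncountable cardinal of $V$. Then the following holds in $L$: every superatomic Boolean algebra $B$ with $\mathrm{tightness}^+(B)\ge\lambda^+$ satisfies $\mathrm{depth}^+(B)\ge\lambda^+$.*

The conclusion of [SS, Theorem 1] is $\mathrm{depth}^+(B)\ge\lambda$, and the existence of a chain of length $\lambda$ is left open there. Monk [M, Problem 45] discusses that theorem and asks for a result in ZFC. The idea of building the chain from blocks of terms of a sequence is already in [SS], but no result of that paper is used below.

We need the following classical facts (see [J]). The relation $\lambda\to(\kappa)^r_\theta$ means that every colouring of $[\lambda]^r$ with $\theta$ colours has a homogeneous set of order type $\kappa$. The Erdős–Rado theorem [ER] says that $(2^\kappa)^+\to(\kappa^+)^2_\kappa$ for infinite $\kappa$. An uncountable $\kappa$ is *weakly compact* if $\kappa\to(\kappa)^2_2$. Such a $\kappa$ is inaccessible, has the tree property, and satisfies $\kappa\to(\kappa)^2_\theta$ for all $\theta<\kappa$.

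From now on $B$ is superatomic, and we identify it with the algebra of clopen subsets of its Stone space $X$. Removing isolated points one at a time, we obtain a well-ordering of $X$ whose initial segments are open. Fix this well-ordering. By compactness, *every nonempty closed set $b\subseteq X$ has a largest element*, which we denote by $\max b$.

**Definition 2.** A sequence $(a_\nu:\nu<\mu)$ in $B$ *converges* to a set $Z\subseteq X$ if for each $x\in X$ we have $x\in a_\nu\Leftrightarrow x\in Z$ for all sufficiently large $\nu<\mu$.

**Lemma 3.** *Suppose that $\mu=\theta^+$ and $\lambda=(2^\theta)^+$ for an infinite cardinal $\theta$, or that $\mu=\lambda$ is weakly compact. Then every sequence $(a_\alpha:\alpha<\lambda)$ in $B$ has a convergent subsequence of length $\mu$.*

*Proof:* We use the ramification argument of Erdős and Rado. For $S\subseteq\lambda$ let $A(S)$ be the subalgebra generated by $\{a_\alpha:\alpha\in S\}$, and let
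$$P(S)=\{\max b:\emptyset\ne b\in A(S)\}.$$
Then $|P(S)|\le|S|+\omega$. For $\beta<\lambda$ define $S_\beta\subseteq\beta$ by recursion on $\alpha<\beta$:
$$\alpha\in S_\beta\iff a_\alpha\text{ and }a_\beta\text{ have the same intersection with }P(S_\beta\cap\alpha).\tag{$*$}$$
If $\alpha\in S_\beta$, induction on $\xi<\alpha$ shows that $\xi\in S_\alpha\Leftrightarrow\xi\in S_\beta$. So we have a tree on $\lambda$ in which $S_\beta$ is the set of predecessors of $\beta$. By $(*)$, a node $\beta$ is determined by $S_\beta$ and $a_\beta\cap P(S_\beta)$. Hence, by induction, level $\nu$ has at most $2^{|\nu|+\omega}$ nodes.

In the first case the levels below $\mu$ have at most $2^\theta<\lambda$ nodes altogether. In the second case the tree property applies. Either way there is a downward closed chain $H$ of order type $\mu$. By $(*)$, for each $y\in P(H)$ the truth value of "$y\in a_\alpha$" is eventually constant for $\alpha\in H$.

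The same holds for an arbitrary $x\in X$, by the usual argument for counting the ultrafilters of a superatomic algebra. Among the sets $b\in A(H)$ containing $x$, choose one for which $y=\max b$ is least. If $x\in c\in A(H)$, then $\max(b\cap c)=y$ by minimality, so $y\in c$. Taking $c=a_\alpha$ or $c=-a_\alpha$, we see that $x\in a_\alpha\Leftrightarrow y\in a_\alpha$ for all $\alpha\in H$. $\square$

**Theorem 4.** *Let $B$ be superatomic and let $\kappa$ be an uncountable cardinal.*

*(a) If $B$ has a free sequence of length $(2^{2^\kappa})^+$, then it has a well-ordered chain of length $\kappa^+$. Thus $\mathrm{depth}(B)\le\kappa$ implies $\mathrm{tightness}(B)\le2^{2^\kappa}$.*

*(b) If $\kappa$ is weakly compact and $B$ has a free sequence of length $\kappa$, then it has a well-ordered chain of length $\kappa$.*

The property $R_\gamma(\lambda,\kappa,\omega)$ of [SS] says that each $c:[\lambda]^{<\omega}\to\omega$ admits a set $A\subseteq\lambda$ of order type $\gamma$ such that, for every finite $u\subseteq A$, the function $c$ is constantly $c(u)$ on the $|u|$-element subsets of some set of order type $\kappa$. For infinite $\gamma$, taking $|u|=4$ gives $\lambda\to(\kappa)^4_\omega$. So the next statement contains [SS, Corollary 5].

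**Corollary 5.** *Let $\kappa,\lambda$ be infinite cardinals with $\lambda\to(\kappa)^4_\omega$. Every superatomic $B$ with $\mathrm{tightness}^+(B)>\lambda$ satisfies $\mathrm{depth}^+(B)>\kappa$.*

*Proof of Corollary 5:* If $\kappa=\omega$, it suffices to note that $B$ is infinite. If $\kappa$ is weakly compact, use $\lambda\ge\kappa$ and Theorem 4(b). Otherwise $\kappa\not\to(\kappa)^2_\omega$. The negative stepping-up lemma (see [EHMR]) says that for infinite $\theta$ and $2\le r<\omega$,
$$\theta\not\to(\kappa)^r_\omega\quad\text{implies}\quad2^\theta\not\to(\kappa)^{r+1}_\omega.$$
Using it twice gives $\lambda>2^{2^\kappa}$, and Theorem 4(a) applies.

For completeness we recall the classical proof of this form of the lemma. Given $c:[\theta]^r\to\omega$, take distinct functions $f_\alpha:\theta\to2$ for $\alpha<2^\theta$, and let $\delta(\alpha,\beta)$ be the first place where $f_\alpha$ and $f_\beta$ differ. Colour $\alpha_0<\dots<\alpha_r$ by the relation ($<$, $=$ or $>$) between $\delta(\alpha_0,\alpha_1)$ and $\delta(\alpha_1,\alpha_2)$, together with $c\{\delta(\alpha_i,\alpha_{i+1}):i<r\}$ when this is defined. On a homogeneous set of type $\kappa$ the relation is not $>$, by well-foundedness. It is not $=$, since three two-valued functions cannot differ pairwise at one place. So it is $<$. Then, for $\alpha<\beta$ in that set, $\delta(\alpha,\beta)$ depends only on $\alpha$ and strictly increases with $\alpha$. These values form a homogeneous set of type $\kappa$ for $c$. $\square$

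*Proof of Theorem 4:* In case (a) put $\mu=(2^\kappa)^+$ and $\rho=\kappa^+$. In case (b) put $\mu=\rho=\kappa$. In both cases $\mu>\omega_1$ is regular and $\mu\to(\rho)^2_{\omega_1}$. Subsequences of free sequences are free, so Lemma 3 gives a free sequence $(a_\nu:\nu<\mu)$ converging to some $Z\subseteq X$.

**Claim 1.** *$Z$ is not closed.*

*Proof of Claim 1:* The sets $a_\xi$ cover $Z$. If $Z$ were closed, those with $\xi<\nu$ would cover it for some $\nu<\mu$. But by freeness and compactness, some point lies in $a_\xi$ exactly when $\xi\ge\nu$, and this point belongs to $Z$. $\square_{\text{Claim 1}}$

This is our only use of freeness.

**Claim 2.** *There is a set $W\subseteq X$, not closed, such that every subset of $W$ of size less than $\mu$ is contained in a clopen set $d\subseteq W$.*

*Proof of Claim 2:* The boundary $\partial Z$ is closed and nonempty, so there are a point $p$ and a clopen set $e$ with $e\cap\partial Z=\{p\}$. Replacing $Z$ and all the $a_\nu$ by their complements preserves convergence and $\partial Z$, so we may assume $p\notin Z$. Let $W=Z\cap e$. Then $p\in\overline W\setminus W$.

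Suppose that $S\subseteq W$ and $|S|<\mu$. By convergence and the regularity of $\mu$, some $a_\nu$ contains $S$ and omits $p$. The clopen set $a_\nu\cap e$ misses $\partial Z$. Therefore $d=a_\nu\cap e\cap Z$ is clopen, and $S\subseteq d\subseteq W$. $\square_{\text{Claim 2}}$

**Claim 3.** *There are clopen sets $d_\nu$ $(\nu<\mu)$ such that, whenever $b$ is a finite union of sets $d_\xi$ with $\xi<\nu$:*

*(i) $d_\nu\not\subseteq b$;*

*(ii) for every infinite $T\subseteq\mu\setminus\nu$, finitely many of the $d_\xi$ with $\xi\in T$ cover $b$.*

*Proof of Claim 3:* We choose $d_\nu\subseteq W$ by recursion. Let $I_\nu$ consist of those members of the subalgebra generated by $\{d_\xi:\xi<\nu\}$ that are subsets of $W$. Then $|I_\nu|<\mu$, and $W\notin I_\nu$ because $W$ is not closed. By Claim 2, choose a clopen $d_\nu\subseteq W$ which contains a point of $W\setminus b$ for each $b\in I_\nu$, and contains $\max b$ for each nonempty $b\in I_\nu$. This ensures (i).

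For (ii), take $\xi_0<\xi_1<\dots$ in $T$ and put $b_n=b\setminus\bigcup_{k<n}d_{\xi_k}$. Then $b_n\in I_{\xi_n}$, so $\max b_n\in d_{\xi_n}$ if $b_n\neq\emptyset$. If no $b_n$ were empty, the points $\max b_n$ would form an infinite descending sequence. $\square_{\text{Claim 3}}$

Now cut $\mu$ into consecutive blocks of length $\omega_1$. For $\alpha<\mu$ and finite $t\subseteq\omega_1$ let
$$D(\alpha,t)=\bigcup_{i\in t}d_{\omega_1\cdot\alpha+i}.$$

**Claim 4.** *If $\alpha<\beta<\mu$, then $D(\alpha,t)\subseteq D(\beta,t)$ for some nonempty finite $t\subseteq\omega_1$.*

*Proof of Claim 4:* By (ii), for each $i<\omega_1$ there is a positive integer $n=\{0,\dots,n-1\}$ with $D(\alpha,\{i\})\subseteq D(\beta,n)$. One such $n$ works for all $i$ in an infinite set $Q\subseteq\omega_1$. By (ii) again, $D(\alpha,n)\subseteq D(\beta,s)$ for some finite $s\subseteq Q$. Since also $D(\alpha,s)\subseteq D(\beta,n)$, we can take $t=n\cup s$. $\square_{\text{Claim 4}}$

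Colour each pair $\alpha<\beta$ by a set $t$ given by Claim 4. There are at most $\omega_1$ colours, so there is a homogeneous set $H$ of order type $\rho$, say with colour $t$. The sequence $(D(\alpha,t):\alpha\in H)$ is increasing, and strictly so by (i). Its complements form a well-ordered chain of length $\rho$. $\square$

*Proof of Theorem 1:* If $0^\sharp$ exists, every uncountable cardinal of $V$ is a Silver indiscernible. It is a standard fact that these are inaccessible, and indeed weakly compact, in $L$ (see [J, §30] and [K, §9] for the theory). Apply Theorem 4(b) inside $L$ with $\kappa=\lambda$. $\square$

The original conclusion $\mathrm{depth}^+(B)\ge\lambda$ follows already from Theorem 4(a) and the inaccessibility of $\lambda$ in $L$.
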